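\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{question}[thm]{Question}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{mainquestion}[mainthm]{Question}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\newcommand{\RR}{\mathbb R}
\newcommand{\OO}{\mathcal O}
\newcommand{\CC}{\mathcal C}
\newcommand{\UU}{\mathcal U}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Homeo}{Homeo}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\id}{id}

\title{\normalsize\textbf{Dominance of word maps on homeomorphism groups of odd-dimensional manifolds}}
\author{Claude}
\date{Autonomous unpublished manuscript}

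\begin{document}
\maketitle

\begin{abstract}
We study word maps on the identity component $G$ of the homeomorphism group of a closed connected smooth manifold of odd dimension at least three. We find a dense open subset of $G$ whose elements are values of every word that is not a proper power. It contains every element with finitely many periodic points of period at most eight. Consequently, each element of $G$ is a product of values of any two such words. These are analogs of theorems of Borel for algebraic groups and of Larsen, Shalev and Tiep for finite simple groups. The proof combines a left order on a one-relator group with a normal form for homeomorphisms along a skeleton.
\end{abstract}

\section{Introduction}

A word $w$ in the free group $F_d$ defines a map $G^d\to G$ on any group $G$, and its image $w(G)$ is the set of $g$ for which the equation $w(x_1,\dots,x_d)=g$ has a solution. This set is often large when $G$ is simple. Borel \cite{Bor83} proved that nontrivial word maps on connected semisimple algebraic groups are dominant, so over an algebraically closed field $w(G)$ contains a dense open set. Larsen, Shalev and Tiep \cite{LST11} proved that $w_1(G)w_2(G)=G$ for any two nontrivial words and all large nonabelian finite simple groups. On an infinite symmetric group, every word which is not a proper power is surjective \cite{DM99}. Kanel-Belov, Kunyavski\u{\i} and Plotkin ask, for a list of infinite simple groups, whether word equations can be solved at least for a generic right-hand side \cite[Question 3]{KKP13}.

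We consider this problem for the group $\Homeo_0(M)$ of isotopically trivial homeomorphisms of a closed connected manifold, with the uniform topology. The trivial word counts as a proper power throughout.

\begin{mainquestion}\label{q:main}
Suppose that $w$ is not a proper power. Is a generic element of $\Homeo_0(M)$ a value of $w$? Is every element a product of two values of $w$?
\end{mainquestion}

Most earlier work concerns the commutator. Tsuboi \cite{Tsu13} showed that every element of $\Homeo_0(S^n)$ is a commutator. Bhat and Vlamis \cite{BV23} obtained the same conclusion for $\RR^n$ and $S^n\times\RR$, treated products of powers, and asked which words have width one for these three manifolds. Beyond spheres, Burago, Ivanov and Polterovich \cite{BIP08} and Tsuboi \cite{Tsu08} proved that isotopically trivial diffeomorphisms of closed manifolds have bounded commutator length in dimension three and in all odd dimensions, respectively. On the other hand, Bowden, Hensel and Webb \cite{BHW22} showed that commutator length is unbounded on $\Homeo_0(M)$ for a closed orientable surface of positive genus. So Question \ref{q:main} can have a negative answer in dimension two.

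We answer both parts of Question \ref{q:main} for all closed smooth manifolds of odd dimension at least three, with no restriction on their topology.

\subsection{Results}

In both statements, $M$ is a closed connected smooth manifold of odd dimension $n\geq3$ and $G=\Homeo_0(M)$. In particular, $M$ can be any closed connected $3$-manifold.

\begin{mainthm}[Theorem \ref{thm:dominance}]\label{main:dominance}
There is a dense open set $\UU\subset G$ such that $\UU\subset w(G)$ for every word $w$ which is not a proper power. The set $\UU$ contains every $g\in G$ that has only finitely many periodic points of period at most $8$.
\end{mainthm}

For example, $\UU$ contains all minimal homeomorphisms and all Kupka--Smale diffeomorphisms in $G$. Some hypothesis on $w$ is needed: a map with exactly one orbit of period $p\geq 2$ is not a $p$-th power.

\begin{mainthm}[Corollary \ref{cor:waring}]\label{main:waring}
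If neither $w_1$ nor $w_2$ is a proper power, then $w_1(G)w_2(G)=G$. For arbitrary nontrivial words, $w_1(G)w_2(G)w_3(G)w_4(G)=G$.
\end{mainthm}

To prove Theorem \ref{main:dominance}, we cut $M$ at the middle level of a self-indexing Morse function. Each half retracts onto a skeleton of dimension less than $n/2$. A left order on the group $\langle x_1,\dots,x_d\mid w\rangle$ singles out two positions in $w$, and each position controls the value of $w$ on an entire half, however many handles it has. This solves the equation up to an error supported near the two skeleta (Proposition \ref{prop:twocaps}).

Correcting the error produces thinner copies of it. These copies need not become small, because the skeleta are in general essential in $M$. We therefore cut the error in half at each step, and use the dynamics of $g$ to correct the two halves in different places. The process converges if the first few iterates of the skeleta are parallel to one another. We show that this can be arranged by conjugating $g$ (Proposition \ref{prop:normalform}).

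\subsection{Further context and questions}

Theorem \ref{main:dominance} contrasts with the situation in compact Lie groups, where Thom \cite{Tho13} found nontrivial words with image in any prescribed neighborhood of the identity.

Several of our tools have precedents. Extremal positions of a relator with respect to an order are familiar from the work of Duncan and Howie \cite{DH91}. Infinite products of disjointly supported homeomorphisms go back to Anderson \cite{And58} and Mather \cite{Mat71}. The splitting into two halves, the removal of a crossing of skeleta along an arc, and the telescoping identity in Section \ref{sec:solve} are adapted from \cite{BIP08,Tsu08}.

We do not prove that $w(G)=G$, and our argument does not cover even dimensions.

\subsection{Outline}

Section \ref{sec:algebra} contains everything that involves the word. Section \ref{sec:tools} is independent of it and proves the normal form. In Section \ref{sec:applications}, we construct a model diffeomorphism and deduce the main theorems. Section \ref{sec:questions} lists some remaining problems.

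\section{Algebraic setup}\label{sec:algebra}

We keep $M$ and $G$ as above. For $U\subset M$ open, $G(U)$ is the group of time-one maps of isotopies which start at the identity and have compact support in $U$. For $A$ closed, we set $G_A=G(M\setminus A)$. Note that $fG_Af^{-1}=G_{fA}$, that $G$ is closed in $\Homeo(M)$, and that $w(G)$ is invariant under conjugation.

\subsection{Context: one-relator groups}

Let $w$ be a word which is not a proper power. Conjugating $w$ does not change $w(G)$, so we take $w=\ell_L\cdots\ell_1$ to be cyclically reduced, with letters $\ell_j\in\{x_1^{\pm1},\dots,x_d^{\pm1}\}$. If some generator occurs exactly once, then $w$ is surjective on every group. We may therefore assume that $x_1^{\pm1}$ occurs $\nu+1\geq2$ times.

We use two classical facts about $\Gamma=\langle x_1,\dots,x_d\mid w\rangle$.
\begin{itemize}
\item Since $w$ is not a proper power, $\Gamma$ is locally indicable \cite{Bro84,How82}, and so has a left-invariant total order \cite{BH72}.
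\item No proper nonempty subword of $w$ is trivial in $\Gamma$ \cite{Wei72}. Thus the elements $p_j=\ell_j\cdots\ell_1\in\Gamma$ are distinct for $0\le j<L$, while $p_L=p_0=1$.
\end{itemize}
Number the occurrences of $x_1^{\pm1}$ by $0,\dots,\nu$ from right to left. If the $i$-th one is $\ell_j=x_1^{\eps_i}$, set $q_i=p_{j-1}$ when $\eps_i=1$ and $q_i=p_j$ when $\eps_i=-1$. The $q_i$ are distinct because $w$ is cyclically reduced. Let $q_a$ be the smallest and $q_b$ the largest. After possibly reversing the order on $\Gamma$, we have $a>b$.

\subsection{Solving an equation away from two caps}

\begin{definition}
A \emph{splitting} of $M$ consists of a continuous function $t\colon M\to[0,\infty]$, a number $T>1$, and a homeomorphism $t^{-1}(0,\infty)\cong\Sigma\times(0,\infty)$ under which $t$ is the second projection. Its \emph{caps} are $N_-=\{t\le1\}$ and $N_+=\{t\geq T\}$, and its \emph{band} is $B=\{1\le t\le T\}$.
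\end{definition}

Fix a splitting. We let $\Gamma$ act on $M$ as follows. Choose positive lengths for the elements $\gamma\neq1$ of $\Gamma$, with sum less than $1/4$. Lay out intervals $J_\gamma$ of these lengths on the two sides of $J_1=[\frac12,T+\frac12]$, in the order of $\Gamma$, so that they fill a compact subinterval of $(0,\infty)$ up to measure zero. The increasing affine maps $J_\delta\to J_{\gamma\delta}$ extend to an action of $\Gamma$ on $(0,\infty)$ which is trivial near both ends. Acting on the coordinate $t$, we obtain a homomorphism $\Gamma\to G$, which we suppress from the notation.

The bands $\gamma B$ are pairwise disjoint and are ordered by $t$ as in $\Gamma$. Each $\gamma$ is $1$-Lipschitz on the interval $[1,T]$.

\begin{prop}\label{prop:twocaps}
There are distinct elements $\gamma_1,\dots,\gamma_\nu<1$ of $\Gamma$ and signs $\sigma_1,\dots,\sigma_\nu$ with the following property. For $u\in G$ put
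\[F_j(u)=\gamma_ju^{\sigma_j}\gamma_j^{-1},\qquad E_-(u)=F_\nu(u)\cdots F_1(u).\]
For each $v\in G_{N_-}$ there is an $E_+(v)\in G(\operatorname{int}N_+)$ such that
\[uv\,E_-(u)\,E_+(v)\in w(G)\]
whenever $u\in G$ is the identity on $N_+$. For such $u$, the map $E_-(u)$ is supported in $N_-$.
\end{prop}

\begin{proof}
The maps $\hat u=q_au^{\eps_a}q_a^{-1}$ and $\hat v=q_bv^{\eps_b}q_b^{-1}$ have disjoint supports, since $q_aB$ lies below $q_bB$. Evaluate $w$ on the generators of $\Gamma$, with $x_1$ replaced by $x_1\hat u\hat v$. As $w=1$ in $\Gamma$, the result is
\[(u_\nu v_\nu)\cdots(u_0v_0),\qquad\text{where } u_i=q_i^{-1}\hat u^{\eps_i}q_i,\quad v_i=q_i^{-1}\hat v^{\eps_i}q_i.\]
Here $u_a=u$ and $v_b=v$. For $i\neq a$, the map $u_i$ is the conjugate of $u^{\pm1}$ by $q_i^{-1}q_a<1$, so it is supported in $\{t<1\}$. Likewise $v_i\in G(\{t>T\})$ for $i\neq b$. Hence $u_i$ commutes with $v_j$ unless $(i,j)=(a,b)$.

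Since $a>b$, the factor $u$ stands to the left of $v$. Write $u_\nu\cdots u_0=u'uu''$ and $v_\nu\cdots v_0=v'vv''$. Our value of $w$ is then
\[u'uu''\,v'vv''=u'v'\,uv\,u''v'',\]
which is conjugate to $uv(u''u')(v''v')$. Take $E_-(u)=u''u'$ and $E_+(v)=v''v'$.
\end{proof}

We next record how $E_-(u)$ changes with $u$.

\begin{lemma}\label{lem:variation}
Let $u_0\in G$ be the identity on $N_+$ and satisfy $u_0N_-\cap N_-=\emptyset$. Let $X$ be a compact set disjoint from $N_-\cup N_+\cup u_0N_-$. There are $\Phi_1,\dots,\Phi_\nu\in G$ with the following properties.
\begin{enumerate}
\item The sets $\Phi_jX$ are pairwise disjoint subsets of $N_-$.
\item If $\mu\in G$ is supported in $X$, then $E_-(\mu u_0)=E_-(u_0)\prod_j\Phi_j\mu^{\sigma_j}\Phi_j^{-1}$.
\item On $X$, each $\Phi_j$ has the form $(\delta_pu_0^{\pm1})\cdots(\delta_2u_0^{\pm1})\,\delta_1\kappa_j$, where $p\geq1$, $\kappa_j\in\{\id,u_0^{-1}\}$, and $\delta_1,\dots,\delta_p<1$ in $\Gamma$. Every factor in parentheses is applied to a subset of $N_-$.
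\end{enumerate}
\end{lemma}

\begin{proof}
Write $F_j=F_j(u_0)$. Let $\kappa_j=u_0^{-1}$ if $\sigma_j=1$ and $\kappa_j=\id$ if $\sigma_j=-1$. Then
\[F_j(\mu u_0)=F_j\cdot(\gamma_j\kappa_j)\mu^{\sigma_j}(\gamma_j\kappa_j)^{-1}.\]
This gives (2), with the product taken in decreasing order of $j$, for
\[\Phi_j=F_1^{-1}\cdots F_{j-1}^{-1}\gamma_j\kappa_j.\]

The sets $\kappa_jX$ and $u_0^{\pm1}N_-$ lie in $B$. For $i\neq j$, the map $F_j^{-1}$ acts on $\gamma_iB$ in one of two ways.
\begin{itemize}
\item If $\gamma_i>\gamma_j$, it is the identity on $\gamma_iB$.
\item If $\gamma_i<\gamma_j$, then $\gamma_j^{-1}\gamma_iB\subset N_-$. So $F_j^{-1}\gamma_i=\gamma_ju_0^{-\sigma_j}(\gamma_j^{-1}\gamma_i)$ maps $B$ into $\gamma_ju_0^{-\sigma_j}N_-\subset\gamma_jB$.
\end{itemize}
Applying this rule to the factors of $\Phi_j$ in turn proves (3) and shows that $\Phi_jX\subset N_-$.

For disjointness, let $j<l$. After applying $F_{j-1}\cdots F_1$, we must separate $\gamma_j\kappa_jX$ from $F_j^{-1}X'$, where $X'=F_{j+1}^{-1}\cdots F_{l-1}^{-1}\gamma_l\kappa_lX$. By the rule, $X'\subset\gamma_iB$ for some $i>j$. Thus $F_j^{-1}X'$ lies either in $\gamma_iB$ or in $\gamma_ju_0^{-\sigma_j}N_-$. The first set misses $\gamma_jB$. The second misses $\gamma_j\kappa_jX$ because $X$ misses both $N_-$ and $u_0N_-$.
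\end{proof}

\subsection{A self-similar equation}

The next lemma will absorb the error. It requires no contraction, which is why it applies to neighborhoods of essential skeleta.

\begin{lemma}\label{lem:halving}
Let $P\subset N\subset M$ be compact, and give $N$ a metric inducing its topology. Let $\{\phi_\alpha\}$ be a finite family in $G$ whose members restrict to $1$-Lipschitz maps $N\to N$. Assume that $P$ and the sets $\phi_\alpha N$ are pairwise disjoint. Let $\theta_0\in G$ be joined to the identity by a path of homeomorphisms supported in $P$. Then, for any indices $i(\alpha)\in\{1,2\}$ and signs $\sigma(\alpha)$, there are $\theta_1,\theta_2\in G$ supported in $N$ such that
\begin{equation}\label{eq:selfsimilar}
\theta_1\theta_2=\theta_0\prod_\alpha\phi_\alpha\,\theta_{i(\alpha)}^{\sigma(\alpha)}\,\phi_\alpha^{-1}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\vartheta\colon[0,1]\to G$ be the path from $\id$ to $\theta_0$, and write $\langle a,b\rangle=\vartheta(a)^{-1}\vartheta(b)$. Thus $\langle a,c\rangle\langle c,b\rangle=\langle a,b\rangle$ and $\langle a,b\rangle^{-1}=\langle b,a\rangle$. For a finite string $\omega=\alpha_1\cdots\alpha_l$, let $\phi_\omega=\phi_{\alpha_1}\cdots\phi_{\alpha_l}$. The sets $\phi_\omega P$ are pairwise disjoint.

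We attach to each string an ordered pair $(a_\omega,b_\omega)$ with midpoint $c_\omega$, starting with $(0,1)$ for the empty string. The pair of $\alpha\omega$ is $(a_\omega,c_\omega)$ if $i(\alpha)=1$ and $(c_\omega,b_\omega)$ if $i(\alpha)=2$, with its entries exchanged when $\sigma(\alpha)=-1$. Define
\[\theta_1=\prod_\omega\phi_\omega\langle a_\omega,c_\omega\rangle\phi_\omega^{-1},\qquad
\theta_2=\prod_\omega\phi_\omega\langle c_\omega,b_\omega\rangle\phi_\omega^{-1}.\]
For strings of length $l$ we have $|a_\omega-b_\omega|=2^{-l}$. Since $\vartheta$ is uniformly continuous and every $\phi_\omega$ is $1$-Lipschitz on $N$, the factors tend uniformly to the identity as $l\to\infty$. Their supports are disjoint, so both products converge in $G$.

The two sides of \eqref{eq:selfsimilar} equal $\phi_\omega\langle a_\omega,b_\omega\rangle\phi_\omega^{-1}$ on $\phi_\omega P$, and both are the identity off the union of these sets.
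\end{proof}

\section{Topological tools: a normal form along a skeleton}\label{sec:tools}

From now on we write $n=2k+1$, with $k\geq1$.

\subsection{Background: fragmentation and smoothing}

We use the following theorem of Edwards and Kirby \cite[Corollary 1.3 and Theorem 5.1]{EK71}.

\begin{thm}\label{thm:EK}
If an open set $U$ is the union of open sets $U_i$, then the groups $G(U_i)$ generate $G(U)$. If $M=U_1\cup U_2$, then every homeomorphism $h$ close enough to the identity is a product $h_1h_2$ with $h_i\in G(U_i)$, and the $h_i$ can be taken to tend to the identity with $h$.
\end{thm}

A compactly supported homeomorphism of an open $n$-ball is a uniform limit of compactly supported diffeomorphisms; see \cite{Mun60} for $n=3$ and \cite[Lemma 2]{Mul14} for $n\geq5$. We need a small refinement.

\begin{lemma}\label{lem:smooth}
Every element of $G(U)$ is a uniform limit of time-one maps of smooth isotopies with compact support in $U$.
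\end{lemma}

\begin{proof}
By Theorem \ref{thm:EK}, we may take $U$ to be a ball. Let $f$ be an approximating diffeomorphism. Choose a smooth isotopy $\lambda_\tau$, compactly supported in $U$, which shrinks the support of $f$ into a tiny ball. Then $f\lambda_\tau f^{-1}\lambda_\tau^{-1}$ is a smooth isotopy from the identity to a map uniformly close to $f$.
\end{proof}

\subsection{General position}

\begin{definition}
A \emph{smooth complex} is a compact subset of $M$ which is a finite disjoint union of smooth submanifolds of dimension at most $k$, called strata, with each $k$-dimensional stratum open in it. A compact set is \emph{thin} if it is contained in a finite union of images of smooth complexes under elements of $G$.
\end{definition}

Finite sets and smooth arcs are thin. Let $\Per_m(f)$ denote the closed set of periodic points of $f$ of period at most $m$.

\begin{lemma}\label{lem:gp}
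Let $A$ be thin.
\begin{enumerate}
\item If $A'$ is thin and $V$ is an open set containing $A\cap A'$, there are $h\in G(V)$ arbitrarily close to the identity with $hA\cap A'=\emptyset$.
\item Let $f\in G$ and let $Q$ be closed. Suppose that $A\cap\Per_m(f)=\emptyset$ and that $f^i(A\cap Q)$ misses $A\cap Q$ for $1\le i\le m$. Then there are $h\in G_Q$ arbitrarily close to the identity with $f^i(hA)\cap hA=\emptyset$ for $1\le i\le m$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The set of $h\in G$ with $hA\cap A'=\emptyset$ is open. For smooth complexes it is dense, by Lemma \ref{lem:smooth} and transversality, as $2k<n$. Translating and taking finite intersections shows that it is dense for thin sets too.

Choose such an $h$ near the identity and a compact neighborhood $C\subset V$ of $A\cap A'$. Write $h=h_1h_2$ with $h_1\in G(V)$ and $h_2\in G_C$ both small. Then $h_1=h$ on $C$, while $A\setminus C$ is at positive distance from $A'$. So $h_1A$ misses $A'$.

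(2) By compactness, $A$ is a finite union of closed sets $A_j$ with the following property: whenever $f^iA_j$ meets $A_l$ for some $1\le i\le m$, the sets $A_j$ and $A_l$ are disjoint and one of them misses $Q$. If $A_l$ misses $Q$, use (1) to move $A_l$ off $f^iA_j$ by an element of $G_{Q\cup A_j}$. Otherwise, move $A_j$ off $f^{-i}A_l$ by an element of $G_{Q\cup A_l}$. Disjointness of compact sets survives small perturbations, so the triples $(i,j,l)$ can be treated one after another.
\end{proof}

\subsection{Displacing a skeleton}

Fix a smooth complex $Y$, and consider the open sets
\[\OO_m=\{f\in G\mid f^iY\cap Y=\emptyset\text{ for }1\le i\le m\}.\]
They are invariant under conjugation by $G_Y$, and $\OO_0=G$. By Lemma \ref{lem:gp}, if $\Per_m(f)$ is thin, then $f$ has conjugates in $\OO_m$ arbitrarily close to $f$.

\begin{lemma}\label{lem:components}
Let $f\in\OO_m$ and $Y'=fY\cup\dots\cup f^mY$. The path component of $f$ in $\OO_m$ is open and equals
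\[\{\,hefh^{-1}\mid h\in G_Y,\ e\in G_{Y'}\,\}.\]
\end{lemma}

\begin{proof}
For $e\in G_{Y'}$ we have $(ef)^i=f^i$ on $Y$ when $0\le i\le m$. It follows that the displayed sets are path-connected and partition $\OO_m$. It suffices to show that the set for $f$ contains every $f'$ near $f$. This is clear for $m=0$, so let $m\geq1$.

Choose an open $V\supset Y$ with $V,fV,\dots,f^mV$ pairwise disjoint, and a compact neighborhood $C$ of $Y'$ inside $fV\cup\dots\cup f^mV$. By Theorem \ref{thm:EK},
\[f'=e\,d_1\cdots d_m\,f\qquad\text{with $e\in G_C$ and small $d_i\in G(f^iV)$.}\]
Put $h_0=\id$ and $h_i=d_i\,fh_{i-1}f^{-1}\in G(f^iV)$. Let $h=h_1\cdots h_m\in G_Y$ and $e'=fh_mf^{-1}$. The set $f^{m+1}V$ misses $fV,\dots,f^mV$, so $e'\in G_{Y'}$ and $d_1\cdots d_m\,fhf^{-1}=he'$. Therefore
\[f'=h\,(h^{-1}eh)\,e'f\,h^{-1}.\]
When $f'$ is close to $f$ we have $hY'\subset C$, and hence $h^{-1}eh\in G_{Y'}$.
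\end{proof}

The components of $\OO_m$ record how the iterates of $Y$ are linked. We now show that conjugation can change this linking at will.

\begin{prop}\label{prop:normalform}
Let $s\in\OO_m$ be a diffeomorphism. If $g\in G$ and $\Per_{2m}(g)$ is thin, then $g$ is conjugate in $G$ to an element of the path component of $s$ in $\OO_m$.
\end{prop}

\begin{proof}
We induct on $m$. The case $m=0$ is trivial, so let $m\geq1$.

\emph{Step 1: reduction to one crossing.}
By induction and general position, we may assume that $g$ lies both in $\OO_m$ and in the component of $s$ in $\OO_{m-1}$. Put $P=sY\cup\dots\cup s^{m-1}Y$. By Lemma \ref{lem:components}, we may further assume that $g\in G_P\,s$. For $e\in G_P$, we have $(es)^i=s^i$ on $Y$ when $i<m$, and $(es)^mY=e(s^mY)$. Thus
\begin{equation}\label{eq:last}
es\in\OO_m\iff e(s^mY)\cap Y=\emptyset.
\end{equation}

By Lemma \ref{lem:smooth}, there is a smooth isotopy $e_\tau$, supported away from $P$, such that $e_0=\id$ and $e_1s$ lies in the component of $g$ in $\OO_m$. Choose it generically. Since $(k+1)+k=n$, the equation $e_\tau s^m(y)=z$ has finitely many solutions $(\tau,y,z)$ with $y,z\in Y$. They are transverse, occur at distinct times, and involve only $k$-dimensional strata. Since $k+1<n$, we can also require $y\neq z$ at each of them.

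Between these times, $e_\tau s$ passes through a finite sequence of components of $\OO_m$. Let $\CC_-$ and $\CC_+$ be the components just before and just after one crossing $(\tau,y,z)$. Thinness of $\Per_{2m}$ is invariant under conjugation. It is therefore enough to show that every $f\in\CC_+$ with $\Per_{2m}(f)$ thin is conjugate to an element of $\CC_-$.

\emph{Step 2: the crossing can be undone near an arc.}
Let $f_0=e_\tau s$. Choose a coordinate box $(\xi,\eta,\zeta)\in\RR^k\times\RR^k\times\RR$, centered at $z$ and disjoint from $P$, in which
\[f_0^mY=\{\eta=0,\ \zeta=0\},\qquad Y=\{\xi=0,\ \zeta=0\},\]
and in which the velocity of the isotopy at $z$ has $\zeta$-component $1$. Let $b_\eps$ be the flow of a compactly supported multiple of $\partial_\zeta$ that equals $\partial_\zeta$ near $z$.

For small $\eps,\eps'$, the set $b_\eps e_{\tau+\eps'}(s^mY)$ has exactly one point near $z$ with $\xi=0$. Its $\zeta$-coordinate is $\eps+\eps'+o(|\eps|+|\eps'|)$. So, for a small fixed $\eps>0$,
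\[f_+=b_\eps f_0\in\CC_+\qquad\text{and}\qquad b_{-\eps}f_0\in\CC_-.\]
The arc $\alpha=\{(0,0)\}\times[-\eps,\eps]$ meets $Q=Y\cup P\cup f_+^mY$ only at $z$ and at $p=(0,0,\eps)=f_+^m(y)$.

Any neighborhood $V$ of $\alpha$ in the box supports a map $c\in G(V)$ which preserves the $\zeta$-lines and sends $p$ to $(0,0,-\eps)$. The linear interpolation between $cb_\eps$ and $b_{-\eps}$ preserves these lines and always sends the origin to $(0,0,-\eps)$. By \eqref{eq:last}, we get $cf_+\in\CC_-$.

\emph{Step 3: undoing it by a conjugation.}
Let $f\in\CC_+$ with $\Per_{2m}(f)$ thin. After a small conjugation, $f\in\OO_{2m}$. After a further conjugation by $G_Y$, Lemma \ref{lem:components} gives $f=ef_+$ with $e\in G_{P\cup f_+^mY}$. In particular, $f^i=f_+^i$ on $Y$ for $0\le i\le m$.

As $f\in\OO_{2m}$, the thin set $\Per_m(f)\cup f^{-1}Y\cup\dots\cup f^{-m}Y$ misses $Q$. For the same reason, and because $y\neq z$, the set $f^i\{p,z\}$ misses $\{p,z\}$ for $1\le i\le m$. The two parts of Lemma \ref{lem:gp} now give $\psi\in G_Q$ such that $f^i(\psi\alpha)$ misses $Y\cup\psi\alpha$ for these $i$. Choose $V$ so small that $W=\psi V$ satisfies
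\begin{equation}\label{eq:W}
W\cap P=\emptyset,\qquad f^iW\cap(Y\cup W)=\emptyset\quad(1\le i\le m).
\end{equation}

Take $c\in G(V)$ from Step 2, and let $c'=\psi c\psi^{-1}\in G(W)$. Deforming $\psi$ and then $e$ to the identity joins $c'f$ to $cf_+$. By \eqref{eq:last} this path stays in $\OO_m$, so $c'f\in\CC_-$.

Finally, let $c'_\lambda$ be an isotopy supported in $W$ from the identity to $c'$, and put $f_\lambda=c'f(c'_\lambda)^{-1}$. For $x\in Y$, the point $x'=(c'_\lambda)^{-1}x$ lies in $Y\cup W$. By \eqref{eq:W},
\[f_\lambda^i(x)=f^i(x')\notin Y\quad(1\le i<m),\qquad f_\lambda^m(x)=c'f^m(x').\]
If $x'\in Y$, the last point is not in $Y$ because $c'f\in\OO_m$. If $x'\in W$, it equals $f^m(x')$, which is not in $Y$ by \eqref{eq:W}. Hence $f_\lambda$ is a path in $\OO_m$ from $c'f$ to $c'f(c')^{-1}$, and this conjugate of $f$ lies in $\CC_-$.
\end{proof}

\section{Applications: dominance and width}\label{sec:applications}

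We now choose $Y$, $s$ and a splitting so that the two previous sections fit together.

\subsection{A model diffeomorphism}\label{sec:model}

We start with a standard fact about thickenings (compare \cite{Wal66}).

\begin{lemma}\label{lem:product}
A compact $(2k+1)$-dimensional handlebody with handles of index at most $k$ is diffeomorphic, up to rounding corners, to $R\times[-1,1]$, where $R$ is a $2k$-dimensional handlebody with handles of index at most $k$.
\end{lemma}

\begin{proof}
We induct on the handles, the case of a $0$-handle being clear. Attach an $i$-handle to $R\times[-1,1]$, with $1\le i\le k$. The attaching sphere generically misses the two copies of the spine of $R$, so it can be isotoped into $\partial R\times[-1,1]$. As $2(i-1)+2\le2k$, it is isotopic there to an embedded sphere in $\partial R\times\{0\}$.

In terms of the framing, the interval direction defines a map $S^{i-1}\to S^{2k-i}$. This map is null-homotopic, so we may take the interval direction as the last framing vector. The handle is then the product of a handle on $R$ with $[-1,1]$.
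\end{proof}

A self-indexing Morse function writes $M$ as the union of two such handlebodies, $R\times[-1,1]$ and $R'\times[-1,1]$. Let $Z_-\subset R\times\{0\}$ and $Z_+\subset R'\times\{0\}$ be their spines, that is, the unions of the descending manifolds of Morse--Smale gradients on $R$ and $R'$. These are smooth complexes.

Removing $Z_+$ from the second handlebody leaves a collar of its boundary. Hence we may identify
\[M\setminus Z_+\cong\widehat R\times\RR,\qquad \widehat R=R\cup\big(\partial R\times[0,\infty)\big).\]
We write points as $(r,y)$, regard $Z_-$ as a subset of $R\times\{0\}$ in these coordinates, and put $R_1=R\cup(\partial R\times[0,1])$.

\emph{The splitting.}
Let $\lambda$ be the collar coordinate on $\widehat R$. Choose a smooth function $\chi(\lambda)$ which vanishes on $R$, is positive for $\lambda>0$, and equals $1$ for $\lambda\geq1$. Let $N_-=R_1\times[-1,1]$ and $\Sigma=\partial N_-$. Every orbit of $\chi\partial_\lambda+y\partial_y$ outside $R\times\{0\}$ meets $\Sigma$ exactly once.

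Let $t$ be the exponential of the flow time from $\Sigma$, extended by $0$ on $R\times\{0\}$ and by $\infty$ on $Z_+$. For any $T>1$, this is a splitting with lower cap $N_-$. Over $R$ the flow lines are vertical and $t=|y|$. The sets $\{t\geq T\}$ form a neighborhood basis of $Z_+$.

\emph{The diffeomorphism.}
Give $\widehat R$ a Riemannian metric which is a product on a slightly larger collar. Pushing inward along the collar gives a $1$-Lipschitz embedding $\rho\colon R_1\to R$. Choose the following time-one maps of compactly supported smooth isotopies of $\widehat R\times\RR$:
\begin{itemize}
\item a map $s_0$ with $s_0(r,y)=(r,y+4)$ on $R_1\times[-20,20]$;
\item a map $\beta$, supported in $\{|y|<2\}$, with $\beta(r,y)=(\rho(r),y)$ on $N_-$.
\end{itemize}
Then $s_-=\beta^{-1}s_0\beta$ satisfies
\begin{equation}\label{eq:model}
s_-^i(r,y)=(\rho(r),\,y+4i)\qquad\text{for }(r,y)\in N_-\text{ and }0<|i|\le4.
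\end{equation}
Let $s_+$ be a small translation in the interval direction of $R'\times[-1,1]$, cut off near $Z_+$ so that the isotopies defining $s_+$ and $s_-$ have disjoint supports. We arrange that the sets $s_+^iZ_+$ with $|i|\le4$ are pairwise disjoint. Put $s=s_-s_+$.

Fix $T$ large, let $N_+=\{t\geq T\}$, and write $D=N_-\cup N_+$. Then $s_-\in G_{N_+}$ and $s_+\in G_{N_-}$, and the sets $s^iD$ with $|i|\le4$ are pairwise disjoint.

Give $N_-$ the maximum of the metrics on its two factors. For any word, the action of $\Gamma$ preserves the coordinate $r$ over $R$ and is $1$-Lipschitz on $[1,T]$. Together with \eqref{eq:model}, this shows that
\begin{equation}\label{eq:lipschitz}
\delta s^i\colon N_-\to N_-\ \text{ is $1$-Lipschitz}\qquad\text{for }\delta<1\text{ in }\Gamma\text{ and }0<|i|\le4.
\end{equation}

\begin{definition}
Take $Y=s^{-3}(Z_-\cup Z_+)$ in Section \ref{sec:tools}. Let $\UU\subset G$ be the union of all $G$-conjugates of the path component of $s$ in $\OO_4$.
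\end{definition}

The set $\UU$ is open by Lemma \ref{lem:components}, and its definition does not involve a word.

\begin{lemma}\label{lem:fatten}
Every element of $\UU$ is conjugate to $es$ for some $e\in G_{D'}$, where $D'=s^{-2}D\cup s^{-1}D\cup D\cup sD$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:components}, it is conjugate to $e_0s$, where $e_0$ is the end of an isotopy fixing $\bigcup_{i=-2}^1s^iV$ for some neighborhood $V$ of $Z_-\cup Z_+$. Choose an open $U\supset D$ such that the $s^iU$ with $|i|\le4$ are pairwise disjoint. Choose $h_0\in G(U)$ with $h_0D\subset V$, and put $h_i=s^ih_0s^{-i}$ and $h=h_{-2}h_{-1}h_0h_1$. Then
\[(h_{-3}h)^{-1}\,e_0s\,(h_{-3}h)=h_{-3}^{-1}\,(h^{-1}e_0h)\,h_2\,s,\]
and each of $h_{-3}$, $h^{-1}e_0h$ and $h_2$ lies in $G_{D'}$.
\end{proof}

\subsection{Solving the equation}\label{sec:solve}

\begin{prop}\label{prop:solve}
If $w$ is not a proper power, then $\UU\subset w(G)$.
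\end{prop}

\begin{proof}
We use the notation of Section \ref{sec:algebra}. Let $g=es$ be as in Lemma \ref{lem:fatten}. Then $g=u_0v$, where $u_0=es_-\in G_{N_+}$ and $v=s_+\in G_{N_-}$. Since $e$ fixes $D'$,
\begin{equation}\label{eq:agree}
\begin{aligned}
g&=s&&\text{on }s^{-1}D\cup s^{-2}D\cup s^{-3}D,\\
u_0&=s&&\text{on }N_-,\\
u_0^{-1}&=s^{-1}&&\text{on }N_-\cup s^{-1}N_-\cup s^{-2}N_-.
\end{aligned}
\end{equation}
Put $E_0=E_-(u_0)\in G(\operatorname{int}N_-)$ and $E_+=E_+(v)\in G(\operatorname{int}N_+)$.

\emph{Step 1: telescoping.}
For $\varphi\in G$ supported in $D$, write $\varphi^{(i)}=s^{-i}\varphi s^i$. By \eqref{eq:agree}, we have $g\varphi^{(i)}g^{-1}=\varphi^{(i-1)}$ for $i=1,2,3$. Suppose that $\varphi_0,\dots,\varphi_3\in G$ are supported in $D$ and that $\varphi_0\varphi_1\varphi_2\varphi_3=\id$. Then
\begin{equation}\label{eq:telescope}
\varphi_0\,\varphi_1^{(1)}\varphi_2^{(2)}\varphi_3^{(3)}\,g=hgh^{-1}\qquad\text{for } h=(\varphi_1\varphi_2\varphi_3)^{(1)}(\varphi_2\varphi_3)^{(2)}\varphi_3^{(3)}.
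\end{equation}

\emph{Step 2: the equation for the correction.}
For unknown $\theta_1,\theta_2\in G$ supported in $N_-$, set
\[\mu=\theta_1^{(1)}\theta_2^{(2)}\mu_0,\qquad\mu_0=(E_0^{-1})^{(3)}(E_+^{-1})^{(1)}.\]
The map $\mu_0$ is supported in $X_0=s^{-3}N_-\cup s^{-1}N_+$, and $\mu$ is supported in $X=s^{-1}N_-\cup s^{-2}N_-\cup X_0$. The set $X$ misses $D\cup u_0N_-$, so Lemma \ref{lem:variation} applies.

By Proposition \ref{prop:twocaps} with $u=\mu u_0$, the element $\mu gE_-(\mu u_0)E_+$ lies in $w(G)$. So does its conjugate $E_-(\mu u_0)E_+\,\mu\,g$. By \eqref{eq:telescope}, the latter is conjugate to $g$ provided that
\[E_-(\mu u_0)\,\theta_1\theta_2\,E_0^{-1}=\id.\]
By Lemma \ref{lem:variation}, this condition is equivalent to
\begin{equation}\label{eq:final}
\theta_1\theta_2=\prod_j\Phi_j\mu^{-\sigma_j}\Phi_j^{-1}
=\theta_0\prod_{j=1}^{\nu}\prod_{i=1}^2\phi_{j,i}\,\theta_i^{-\sigma_j}\,\phi_{j,i}^{-1},
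\end{equation}
where
\[\phi_{j,i}=\Phi_js^{-i},\qquad\theta_0=\prod_j\Phi_j\mu_0^{-\sigma_j}\Phi_j^{-1}.\]
Neither $\phi_{j,i}$ nor $\theta_0$ depends on the unknowns.

\emph{Step 3: solving it.}
We check the hypotheses of Lemma \ref{lem:halving} for $N=N_-$ and $P=\bigcup_j\Phi_jX_0$. The set $P$ and the sets $\phi_{j,i}N_-$ are pairwise disjoint subsets of $N_-$, by Lemma \ref{lem:variation}(1). The isotopies of $E_0$ and $E_+$ give a path from the identity to $\theta_0$ supported in $P$. Finally, Lemma \ref{lem:variation}(3) and \eqref{eq:agree} express $\phi_{j,i}|_{N_-}$ as a composition of maps $\delta s^l\colon N_-\to N_-$ with $\delta<1$ and $0<|l|\le3$. It is therefore $1$-Lipschitz by \eqref{eq:lipschitz}.

Thus \eqref{eq:final} has a solution, and $g\in w(G)$.
\end{proof}

\subsection{Proofs of the main theorems}

\begin{thm}\label{thm:dominance}
The set $\UU$ is open and dense in $G$, and it contains every $g$ for which $\Per_8(g)$ is thin. Every element of $\UU$ is a value of every word which is not a proper power.
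\end{thm}

\begin{proof}
We have seen that $\UU$ is open. By Proposition \ref{prop:normalform} with $m=4$, it contains every $g$ with $\Per_8(g)$ thin, and in particular every $g$ with $\Per_8(g)$ finite. By the Kupka--Smale theorem \cite{Sma63}, any diffeomorphism is a limit of diffeomorphisms with finitely many periodic points of each period. With Lemma \ref{lem:smooth}, this proves density. The last assertion is Proposition \ref{prop:solve}.
\end{proof}

\begin{cor}\label{cor:waring}
If neither $w_1$ nor $w_2$ is a proper power, then $w_1(G)w_2(G)=G$. If $w_1,\dots,w_4$ are nontrivial, then $w_1(G)w_2(G)w_3(G)w_4(G)=G$.
\end{cor}

\begin{proof}
For $g\in G$, the dense open sets $\UU$ and $g\,\UU^{-1}$ intersect. Hence $G=\UU\cdot\UU$, which gives the first claim. The product of two nontrivial words in disjoint sets of variables is never a proper power, so the second claim follows from the first.
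\end{proof}

\section{Conjectures and questions...}\label{sec:questions}

\subsection{... about large fixed sets}

The proof of Proposition \ref{prop:solve} uses $g$ to move the error away from the skeleta. This can be impossible when $g$ has finite order or fixes a large open set. We expect that the restriction comes only from the method.

\begin{conj}
For $M$ as in Theorem \ref{main:dominance}, every word which is not a proper power is surjective on $\Homeo_0(M)$.
\end{conj}

The conjecture would also improve the second part of Theorem \ref{main:waring} from four factors to two.

\subsection{... about even dimensions and regularity}

In even dimensions, one of the two skeleta generally has half the dimension of $M$, and the intersection form can prevent it from being displaced.

\begin{question}
Does Theorem \ref{main:dominance} hold for closed manifolds of even dimension at least four?
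\end{question}

Our solutions come from the infinite products in Lemma \ref{lem:halving}, so we only know them to be continuous even when $g$ is smooth.

\begin{question}
For a generic isotopically trivial diffeomorphism $g$ of $M$, can $w(x_1,\dots,x_d)=g$ be solved by diffeomorphisms whenever $w$ is not a proper power?
\end{question}

\end{document}
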